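\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thr}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[The Exact Rate of $p$-adic Convergence]
{The Exact Rate of $p$-adic Convergence for Weakly Holomorphic Modular Forms of Half Integral Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a weakly holomorphic modular form of weight $\lambda+\frac12$ on $\Gamma_0(4N)$ without constant terms. Choi and Choie proved that $f|U_p^b$ tends $p$-adically to zero when $N=1,2,4$ and $\lambda$ lies in certain congruence classes. We determine the best possible rate of convergence for all $N$, $p$ and $\lambda$, and hence decide exactly when their conclusion holds. The rate is given in closed form for $p=2,3$ and in all the cases that they treated. The main new step shows that, in half integral weight, weakly holomorphic forms of level prime to an odd prime $p$ detect every overconvergent cusp eigenform of finite slope. We give applications to Borcherds exponents and to overpartitions.
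\end{abstract}

\subjclass[2020]{11F33, 11F37, 11F85}
\keywords{modular forms, $p$-adic limit, slopes, Borcherds exponents}

\maketitle

\section{\bf Introduction and Statement of Main Results}

Serre \cite{S} showed that, for $p\le 7$, the iterates of $U_p$ send every cusp form on $SL_2(\Z)$ to zero $p$-adically. Choi and Choie \cite{CC} found an analogue in half integral weight, for three levels and certain classes of weights. Here we treat all levels, primes and weights, and we find the exact rate of convergence.

Fix a prime $p$ and an embedding $\overline{\Q}\subset\overline{\Q}_p$, and let $v$ be the valuation with $v(p)=1$. For $f=\sum a_f(n)q^n$ put
$$v(f):=\inf_n v(a_f(n)),\qquad f|U_p:=\sum a_f(pn)q^n.$$
Let $\M_{\lambda+\frac12}(\Gamma_0(4N))$ be the space of weakly holomorphic modular forms of weight $\lambda+\frac12$ with algebraic coefficients. Let $\M^0_{\lambda+\frac12}(\Gamma_0(4N))$ be the subspace of forms whose constant term at every cusp is zero. The main theorem of \cite{CC} asserts that
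\begin{equation}\label{limit}
\lim_{b\to\infty}v(f|U_p^b)=\infty\quad\text{for every } f\in\M^0_{\lambda+\frac12}(\Gamma_0(4N)),
\end{equation}
provided that $N\in\{1,2,4\}$ and that either $p=2$ or
\begin{equation}\label{range}
\lambda\equiv 2\ \text{ or }\ 2+\left[\tfrac1N\right]\pmod{\tfrac{p-1}{2}}.
\end{equation}

Write $N_0$ for the prime-to-$p$ part of $N$. For odd $p$ and $\lambda\ge2$, let $\mu(\lambda)$ be the least valuation of an eigenvalue of the Hecke operator $T(p^2)$ on $S_{\lambda+\frac12}(\Gamma_0(4N_0))$, with $\mu(\lambda)=\infty$ if this space is zero.

\begin{thm}\label{T1}
Let $N\ge1$ and $\lambda$ be any integers and let $p$ be any prime. There is a rational number $\sigma=\sigma(N,p,\lambda)\geq 0$ such that
$$v(f|U_p^b)\ge \frac{\sigma b}{2}-O_f(1)$$
for every $f\in\M^0_{\lambda+\frac12}(\Gamma_0(4N))$, and $v(f|U_p^b)=\frac{\sigma b}{2}+O_f(1)$ for every $f$ outside a proper subspace. It is given as follows.
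\begin{enumerate}
\item Let $p$ be odd. If $\lambda\ge2$, then
$$\sigma=\min\{\lambda-1,\ \mu(\lambda)\}.$$
For every $\lambda\in\Z$ we have $\sigma=\mu(\lambda+(p-1)p^n)$ for all large $n$.
\item Let $p=2$. Then
$$\sigma=\begin{cases}
\min\{6,\ 3+v(\lambda-7)\}&\text{if } N_0=1,\\
1&\text{if } N_0=3,5,9,\\
1/2&\text{if } N_0=11,\\
0&\text{otherwise.}
\end{cases}$$
\end{enumerate}
\end{thm}

Thus (\ref{limit}) holds if and only if $\sigma>0$. This can be tested in a single small weight. For odd $p$, define $\lambda_0$ by $\lambda_0\equiv\lambda\pmod{\frac{p-1}2}$ and $2\le\lambda_0\le\frac{p+1}2$.

\begin{thm}\label{T2}
The assertion (\ref{limit}) holds in exactly the following cases:
\begin{enumerate}
\item $p=2$ and $N_0\in\{1,3,5,9,11\}$;
\item $p=3$ and $N_0\in\{1,2,4\}$;
\item $p\ge5$ and $T(p^2)$ is nilpotent modulo $p$ on $S_{\lambda_0+\frac12}(\Gamma_0(4N_0))$.
\end{enumerate}
\end{thm}

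For odd $p$, the cases of \cite{CC} are those in which $S_{\lambda_0+\frac12}(\Gamma_0(4N))=0$. There the rate has a closed form.

\begin{thm}\label{T3}
Let $p$ be odd and $N_0\in\{1,2,4\}$, and suppose that (\ref{range}) holds with $N_0$ in place of $N$. Then
$$\sigma=\begin{cases}2&\text{if } N_0=1\text{ and }\lambda\equiv3\pmod{\frac{p(p-1)}2},\\ 1&\text{otherwise.}\end{cases}$$
\end{thm}

\begin{rem}
The closest earlier work is that of Wang \cite{W}, who takes $p\ge5$ and allows general levels and eta-quotient multipliers. Wang proves that $v(f|U_p^b)$ is a linear function of $b$ up to an eventually periodic error, unless an iterate vanishes. A positive rate is bounded from below there in terms of the action of $U_p$ on cusp forms modulo $p$, and a sufficient condition is given for a form to attain that bound. The sufficiency of condition (3) in Theorem \ref{T2} is essentially contained in \cite[Theorem C]{W}, and our proof that $\sigma\ge1$ in Theorem \ref{T3} is an argument of the same kind. What we add is the exact value of the optimal rate, the necessity in Theorem \ref{T2}, and the primes $2$ and $3$.
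\end{rem}

\begin{rem}
Overconvergent forms of half integral weight are due to Ramsey \cite{R}. Their use for such congruences goes back to Calegari and Ramsey (see the appendix of \cite{FKO}), and Guerzhoy \cite{G} derives congruences in weight $\frac32$ from computed least slopes. Limits of $U_p$-iterates of weakly holomorphic Hecke eigenforms are studied in \cite{BGK}. The first line of Theorem \ref{T1}(2) matches Emerton's least $2$-adic slope in weight $2\lambda$ \cite{E}. For $\lambda=1$ it gives the exponent in Boylan's congruences \cite{Boy}.
\end{rem}

\begin{ex}
Outside the range of Theorem \ref{T3}, Hecke eigenvalues cannot be removed from the answer. By Theorem \ref{niwa} below,
$$\sigma(1,p,6)=\min\{5,v(\tau(p))\}$$
for odd $p$, where $\tau$ is Ramanujan's function. Since $2411\mid\tau(2411)$, the assertion (\ref{limit}) holds for $N=1$, $p=2411$ and $\lambda\equiv6\pmod{1205}$. It also holds for $N=2$, $p=19$ and $\lambda\equiv3\pmod 9$, because the coefficient of $q^{19}$ in $\eta(2z)^{12}$ is $836=19\cdot44$. Neither case satisfies (\ref{range}).
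\end{ex}

\section{\bf Applications: Further Congruences}

\subsection{Borcherds Exponents}
Let $\M_H$ be the set of meromorphic modular forms on $SL_2(\Z)$ with Heegner divisor, integer coefficients and leading coefficient $1$. The next result makes \cite[Theorem 3]{CC} quantitative. The rates are those of Lehner's congruences for $j(z)$ \cite{L}.

\begin{thm}\label{T4}
Let $F=q^{-h}\prod_{n\ge1}(1-q^n)^{c(n)}\in\M_H$ have weight $k$. Put $s=3,2,1,1$ for $p=2,3,5,7$ respectively. There is a constant $C$ such that
$$v\big(c(p^bm)-2k\big)\ge sb-C\qquad\text{for all } b,m\ge1.$$
\end{thm}

\subsection{Forms with Constant Terms}

\begin{thm}\label{T5}
For every $f\in\M_{\lambda+\frac12}(\Gamma_0(4))$,
$$v\big(f|U_p^{2b+2}-f|U_p^{2b}\big)\ge\sigma(1,p,\lambda)\,b-O_f(1).$$
\end{thm}

For example, the overpartition function satisfies $\sum(-1)^n\bar P(n)q^n=1/\theta$, where $\theta=\sum_{n\in\Z}q^{n^2}$. Hence there is a constant $C$ such that, for all $n$ and all $b\geq C$,
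\begin{align*}
\bar P(4^{b+1}n)&\equiv\bar P(4^bn)\pmod{2^{6b-C}},\\
\bar P(p^{2b+2}n)&\equiv\bar P(p^{2b}n)\pmod{p^{b-C}}\qquad(p=3,5,7).
\end{align*}

Section 3 sets up overconvergent forms for odd $p$, and Section 4 proves the nonvanishing result on which optimality rests. Sections 5 and 6 prove the main theorems for odd $p$. Section 7 treats $p=2$, and Section 8 proves the applications.

\section{\bf Overconvergent Modular Forms of Half Integral Weight}

From now on operators act on the left. We write $U=U_p$ and $(Vf)(z)=f(pz)$. Our spaces of modular forms are defined over $\Q$, and we extend scalars to $p$-adic fields freely. A series is \emph{integral} if its coefficients lie in $\Z_p$. A \emph{slope} is the valuation of a nonzero eigenvalue.

\begin{lem}\label{riesz}
Let $\Psi$ be a compact operator on a $p$-adic Banach space of $q$-series on whose unit ball $v$ is bounded below. Let $\sigma\le\infty$ be its least slope. Then $p^{-sn}\Psi^nf\to0$ for every integer $s<\sigma$. If $\sigma<\infty$, then $v(\Psi^nf)\ge\sigma n-O_f(1)$, and $v(\Psi^nf)=\sigma n+O_f(1)$ whenever $f$ has a nonzero component of slope $\sigma$.
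\end{lem}

\begin{proof}
By \cite{S1} the spectral radius is $p^{-\sigma}$. If $\sigma<\infty$, the space is the sum of a finite dimensional part of slope $\sigma$ and a part with smaller spectral radius. On the first part all norms are equivalent, and both $p^{-\sigma}\Psi$ and its inverse have bounded powers.
\end{proof}

We use the Shimura correspondence in the following form.

\begin{thr}\label{niwa}
Let $\lambda\ge2$.
\begin{enumerate}
\item {\rm(\cite{N2,Ue})} If $N$ is square-free, there is an isomorphism from $S_{\lambda+\frac12}(\Gamma_0(4N))$ to $S_{2\lambda}(\Gamma_0(2N))$ which carries $T(l^2)$ to $T(l)$ for all primes $l\nmid 2N$.
\item {\rm(\cite{Sh,N1,Ci})} For every $N$, the Shimura lifts map $S_{\lambda+\frac12}(\Gamma_0(4N))$ to $S_{2\lambda}(\Gamma_0(2N))$ and have no common kernel. They carry $T(l^2)$ to $T(l)$ for $l\nmid2N$, and $U_l^2$ to $U_l$ for $l\mid 2N$. For square-free $N$ this also holds for $\lambda=1$.
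\end{enumerate}
\end{thr}

In the rest of this section and in Section 4, $p$ is odd and $p\nmid N$. Weights are even integers or lie in $\frac12+\Z$. Let $X=X_0(4N)$, which is smooth and proper over $\Z_p$. A form of weight $w$ is $\theta^{2w}$ times a function on $X$. Let $\Theta$ be the divisor of $\theta$, a $\Q$-divisor supported on the cusps, and let $\mathcal C$ be the sum of the cusps. Cusp forms of weight $w$ correspond to sections of $D_w:=\lceil2w\Theta\rceil-\mathcal C$, and $D_2$ is a canonical divisor. So for $w>2$ we have $H^1(\mathcal O(D_w))=0$ on both fibres, and
\begin{equation}\label{dim}
\dim S_w(\Gamma_0(4N))=\operatorname{genus}(X)-1+\deg\lceil(2w-4)\Theta\rceil .
\end{equation}

Put $A:=E_{p-1}$ if $p\ge5$ and $A:=2E_2(2z)-E_2(z)$ if $p=3$. Then $A\equiv1\pmod p$ lifts the Hasse invariant, and $t:=A/\theta^{2p-2}$ is a parameter on each supersingular residue disc. For rational $0\le r<1$, let $X(r)$ be obtained from $X$ by removing the part $v(t)>r$ of these discs.

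We recall the theory of canonical subgroups \cite[Chapter 3]{Ka}. It embeds $X(r)$ in $X_0(4Np)$ for $r<\frac p{p+1}$, and in any given $X_0(4Np^e)$ for small $r$. For $r<\frac1{p+1}$, the map $z\mapsto pz$ induces a finite flat map $\varphi:X(r)\to X(pr)$ of degree $p$, with $v(t\circ\varphi)=p\,v(t)$ on the supersingular annuli. On functions, $V=\varphi^*$ and $U=\frac1p\Tr_\varphi$.

An \emph{overconvergent form of weight $\kappa$ and class $w \bmod (p-1)$} is a series
\begin{equation}\label{def}
f=A^{\frac{\kappa-w}{p-1}}\theta^{2w}\phi,
\end{equation}
where $\phi$ is a function on some $X(r)$, $r>0$, with poles at most at the cusps. We use the class of $\kappa$ and, for half integral $\kappa$, also that of $\kappa+\frac{p-1}2$. On the supersingular annuli write
$$\phi=\sum_{i\in\Z}\gamma_{w+i(p-1)}(f)\,t^{-i}.$$
Each $\gamma_{w'}(f)$ is a vector with one entry for each annulus, and it does not depend on the representative $w$ in (\ref{def}). If $f$ is integral, the $q$-expansion principle shows that these entries are integers of an unramified extension of $\Q_p$.

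\begin{lem}\label{lift}
Let $f$ be integral and let $w>2$ lie in its class. Suppose that the $\gamma_{w'}(f)$ with $w'>w$, and all terms of exponent $\le0$ at the cusps, vanish modulo $p^n$. Then $f\equiv A^{\frac{\kappa-w}{p-1}}F\pmod{p^n}$ for an integral $F\in S_w(\Gamma_0(4N))$.
\end{lem}

\begin{proof}
The reduction of $\phi$ extends to a section of $\mathcal O(D_w)$ on $X\otimes\Z/p^n$. It lifts because $H^1(\mathcal O(D_w))=0$.
\end{proof}

For real $c$, let $L(c)$ and $L^+(c)$ be the sets of integral overconvergent forms such that, for all $w$,
$$v(\gamma_w(f))\ge\frac{w-c}{p^2-1},\qquad\text{respectively}\qquad v(\gamma_w(f))\ge\frac{p(w-c)}{p^2-1}.$$
Then $L^+(c)\subset L(c)$, $L(0)L(c)\subset L(c)$ and $L^+(0)L^+(c)\subset L^+(c)$. Since the valuations are integers, in a given class $L(c)$ depends only on the largest $w\le c$ in that class. The next lemma is a form of the estimates of Katz \cite{Ka} and Wan \cite{Wan}; compare \cite[Section 3]{W}.

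\begin{lem}\label{key}
For $r<\frac1{p+1}$, the operator $U$ maps forms of weight $\kappa$ and class $w$ on $X(r)$ to forms of weight $\kappa$ and class $pw$ on $X(pr)$. If $f\in L(c)$ and $Uf\equiv0\pmod{p^m}$ with $m\ge0$, then
$$p^{-m}Uf\in L^+\Big(\frac{c+(m+1)(p^2-1)}p\Big).$$
\end{lem}

\begin{proof}
The functions $\e:=A/VA$ and $\e_1:=\theta^{2p}/(A\,V\theta^2)$ are units on $X(r)$, and their $q$-expansions are $\equiv1\pmod p$. A unit on an annulus has a single dominant Laurent term, which here must be the constant one. So $|\e-1|<1$ and $|\e_1-1|<1$ on $X(r)$. Hence both functions have square roots there, and $\e^{\pm1}\in L(0)$.

Let $w'$ be any weight in the class of $pw$, and use the representative $pw'$ in (\ref{def}). From $U(g\,Vh)=h\,Ug$ we obtain
\begin{equation}\label{U}
Uf=A^{\frac{\kappa-w'}{p-1}}\theta^{2w'}\phi',\qquad \phi'=U\Big(\phi\,\e_1^{w'}\e^{\frac{\kappa-w'}{p-1}}\Big).
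\end{equation}
This proves the first claim. If $f\in L(c)$, then $\phi$ extends to $X(r)$ for all $r<\frac1{p+1}$, and $v(\phi)\ge r\frac{pw'-c}{p-1}$ on the circles $v(t)=r$. So $v(\phi')\ge r\frac{pw'-c}{p-1}-1$ on the circles $v(t)=pr$. The constant Laurent coefficient of $\phi'$ is $\gamma_{w'}(Uf)$. Letting $r\to\frac1{p+1}$ gives $v(\gamma_{w'}(Uf))\ge\frac{pw'-c}{p^2-1}-1$, which is the second claim.
\end{proof}

The map $\varphi$ permutes the cusps and raises their standard parameters to the $p$th power, up to roots of unity. So, up to this permutation and roots of unity, $U$ acts on the expansions at all cusps by the same rule as at $\infty$. The exponents lie in $\frac14\Z$. In particular, if $f$ has no constant terms, then $U^bf$ is cuspidal for large $b$.

Let $\cS_\kappa$ be the Banach space of cusp forms of weight and class $\kappa$ on $X(\frac1{p+1})$. It meets each $L(c)$ in an open lattice. The operator $U^2$ is compact on $\cS_\kappa$, since it increases the radius. Let $\sigma^\dagger(\kappa)$ be its least slope. If $f$ is an overconvergent form of weight and class $\kappa$ without constant terms, then
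\begin{equation}\label{lands}
U^{2n}f\in\cS_\kappa\quad\text{for large } n.
\end{equation}
This applies to every $f\in\M^0_\kappa(\Gamma_0(4Np^e))$.

\begin{lem}\label{cont}
The sequence $\sigma^\dagger(\kappa+(p-1)p^n)$ tends to $\sigma^\dagger(\kappa)$. It is eventually constant if $\sigma^\dagger(\kappa)<\infty$.
\end{lem}

\begin{proof}
The change of weight inserts the factor $\e^{p^n}$ in (\ref{U}), and $\e^{p^n}\to1$ uniformly on $X(r)$. So the operators converge in norm, and their Fredholm determinants converge uniformly on bounded sets \cite{S1}.
\end{proof}

\section{\bf Finite Slope Components of Weakly Holomorphic Forms}

Forms of level $4N$ are holomorphic on the supersingular discs, so they are far from dense among overconvergent forms. They nevertheless detect every slope.

\begin{prop}\label{dense}
Let $\kappa\in\frac12+\Z$ and let $K/\Q_p$ be finite. Let $\ell\ne0$ be a continuous linear form on $\cS_\kappa\otimes K$ with $\ell\circ U^2=\alpha\ell$ and $\alpha\neq0$. Then there is $f\in\M^0_\kappa(\Gamma_0(4N))$ with $\ell(U^{2n}f)\ne0$ for large $n$.
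\end{prop}

\begin{proof}
Enlarge $K$ so that the cusps and the supersingular discs are rational. Over $K$, let $\M\supset\M^0$ be the spaces of weakly holomorphic forms of weight $\kappa$, and let $\M^\dagger\supset\M^{\dagger,0}$ be their overconvergent analogues of class $\kappa$. We call a linear form continuous if it is so once the radius and the orders of the poles are fixed. The rule $\ell(f):=\alpha^{-n}\ell(U^{2n}f)$ extends $\ell$ continuously to $\M^{\dagger,0}$. Suppose that $\ell(\M^0)=0$, and put $w:=2-\kappa$.

{\bf i)} The subspace $\M^{\dagger,0}$ is closed of finite codimension, and it meets $\M$ in $\M^0$. So $\ell$ extends to a continuous form on $\M^\dagger/\M$. By the Mittag-Leffler theorem, this quotient consists of the polar parts $\sum_{i\ge1}c_it^{-i}$, one for each disc, which converge on some annulus $0<v(t)\le r$. Its dual consists of the power series which converge for $v(t)>0$. The differential $\theta^4\,dq/q$ has no zeros on the discs. Hence there is a form $g\ne0$ of weight $w$, holomorphic on the union $\mathcal D$ of the supersingular discs, such that
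$$\ell(f)=\langle f,g\rangle:=\sum\Res\Big(fg\,\frac{dq}q\Big),$$
where the sum runs over the supersingular annuli.

{\bf ii)} In weight $2$, the operator $U$ is the trace of differentials under $\varphi$, which preserves the sum of the residues. So $\langle U^2f,g\rangle=\langle f,V^2g\rangle$. The form $h:=V^2g-\alpha g$, defined on annuli $0<v(t)<r$, is therefore orthogonal to $\M^{\dagger,0}$.

In particular $h$ is orthogonal to all cusp forms on the Stein curve $\bigcup_{r'<r}X(r')$. By Serre duality \cite{vdP}, it extends to a holomorphic form of weight $w$ on that curve. For each $n\ge1$ there is $f=q^{-n}+O(q)$ in $\M^{\dagger,0}$ which vanishes at the other cusps, and the residue theorem gives $a_h(n)=0$. So $h^4$ is a $p$-adic modular form of weight $4w\ne0$ with constant $q$-expansion. It is zero by \cite[Section 4.4]{Ka}. Thus, on the annuli,
\begin{equation}\label{eigen}
V^2g=\alpha g,\qquad U^2g=\alpha^{-1}g.
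\end{equation}

{\bf iii)} Let $Z$ be the preimage of $\mathcal D$ in $X_0(4Np^2)$. The preimage of each disc is connected, since it is the tube of a single point on the regular model of \cite{KM}. Both $g(z)$ and $g(p^2z)$ are forms on $Z$, and the annuli embed in $Z$ by the canonical subgroup. By analytic continuation, $g(p^2z)=\alpha g(z)$ on all of $Z$. We now compute $v(\alpha)$ in two ways.

The Atkin--Lehner involution $W_{p^2}$ preserves $Z$. It sends $g^4$ to $p^{4w}g(p^2z)^4=p^{4w}\alpha^4g^4$. Hence $v(\alpha)=-w$.

Next let $\Tr$ be the trace from level $4Np^2$ to level $4N$, which has degree $p^2+p$. For weakly holomorphic $G$ of weight $w$ and level $4N$, the definition of the Hecke operator gives $\Tr(G(p^2z))=p^{2-2w}T(p^2)G$. By \cite[Theorem 1.7]{Sh},
\begin{equation}\label{hecke}
T(p^2)=U^2+p^{w-\frac32}R+p^{2w-2}V^2,
\end{equation}
where $R$ multiplies the $n$th coefficient by $\big(\frac{\pm n}p\big)$. Since $UR=0$, we get
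$$U^2\Tr(G(p^2z))=p^{2-2w}U^4G+G.$$
Such $G$ approximate $g$ uniformly on closed subdiscs of $\mathcal D$, so the same identity holds for $g$ on the annuli. Now $\Tr(g(p^2z))=(p^2+p)\alpha g$, and (\ref{eigen}) yields
$$p^2+p=p^{2-2w}\alpha^{-2}+1.$$
Hence $v(\alpha)=1-w$, a contradiction.
\end{proof}

\begin{rem}
The proposition fails in integral weight. A form of weight $2$ on $\Gamma_0(4)$ without constant terms is a derivative, so its iterates tend to zero. Yet the $p$-newforms in $S_2(\Gamma_0(4p))$ have slope $0$.
\end{rem}

\section{\bf Proofs of Theorems \ref{T1} and \ref{T2} for Odd Primes}

Apply Sections 3 and 4 at level $4N_0$, with $\kappa=\lambda+\frac12$. We abbreviate $S_w(\Gamma_0(4N_0))$ to $S_w$.

\subsection{Proof of Theorem \ref{T1}}
Suppose that $\sigma^\dagger(\kappa)<\infty$. By (\ref{lands}) and Lemma \ref{riesz}, every $f\in\M^0_\kappa(\Gamma_0(4N))$ satisfies $v(U^{2n}f)\ge\sigma^\dagger(\kappa)n-O_f(1)$. Equality holds up to $O_f(1)$ outside the subspace on which the component of slope $\sigma^\dagger(\kappa)$ vanishes. By Proposition \ref{dense} this subspace is proper, already at level $4N_0$. As $v(U^bf)$ is nondecreasing in $b$, the first assertion of the theorem holds with $\sigma=\sigma^\dagger(\kappa)$. It remains to show that $\sigma^\dagger(\kappa)$ is finite and to compute it.

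In i) and ii) let $\lambda\ge2$, $s:=\min\{\lambda-1,\mu(\lambda)\}$ and $T:=T(p^2)$. By (\ref{hecke}),
\begin{equation}\label{quad}
U^4=U^2T-p^{2\lambda-1}.
\end{equation}

{\bf i)} We show that $\sigma^\dagger(\kappa)\le s$. By the dimension formula, $S_{2\lambda}(\Gamma_0(2p))$ contains a $p$-new eigenform. By Theorem \ref{niwa}(1), its eigenvalues away from $2p$ occur in $S_\kappa(\Gamma_0(4p))$. Choose an eigenvector of $U^2$ in the corresponding eigenspace. It has a nonzero Shimura lift, which is $p$-new, so its eigenvalue is $\pm p^{\lambda-1}$. Thus $\sigma^\dagger(\kappa)\le\lambda-1$.

Suppose that $0\neq F\in S_\kappa$ and $TF=\beta F$ with $v(\beta)<\lambda-1$. Let $\alpha,\alpha'$ be the roots of $Y^2-\beta Y+p^{2\lambda-1}$, with $v(\alpha)=v(\beta)$. By (\ref{hecke}), the form $U^2F-\alpha'F$ has the same valuation as $\alpha F$, so it is nonzero. By (\ref{quad}) it is an eigenvector of $U^2$ with eigenvalue $\alpha$. Thus $\sigma^\dagger(\kappa)\le v(\beta)$.

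{\bf ii)} We show that $\sigma^\dagger(\kappa)\ge s$. Let $f\in\M^0_\kappa(\Gamma_0(4N_0))$ be integral. At every cusp, $U^2$, $R$ and $V^2$ preserve integrality, and they multiply exponents by $p^{-2}$, $1$ and $p^2$ respectively. Expand $T^n$ by (\ref{hecke}). A word with $i$, $j$, $l$ of these three letters kills the principal parts of $f$ unless $i\le l+C$, where $C$ depends only on $f$. In that case its coefficient has valuation
$$(\lambda-1)j+(2\lambda-1)l\ge(\lambda-1)(n-C).$$
By Lemma \ref{lift}, for $n\geq C$ there is an integral $F_n\in S_\kappa$ with $T^nf\equiv F_n\pmod{p^{(\lambda-1)(n-C)}}$. Then $v(F_{n+1}-TF_n)\ge sn-O(1)$. On $S_\kappa$, the operator $T^m$ raises valuations by at least $sm-O(1)$. Telescoping gives $v(F_n)\ge sn-O(1)$, and so $v(T^nf)\ge sn-O(1)$.

Since $2\lambda-1\ge2s$, induction on $m$ with (\ref{quad}) gives $v(U^{2m}T^nf)\ge s(m+n)-O(1)$, uniformly in $m$ and $n$. Take $n=0$ and choose $f$ with a nonzero component of least slope. Then $\sigma^\dagger(\kappa)\ge s$.

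{\bf iii)} Let $\lambda$ be arbitrary and put $\lambda_n:=\lambda+(p-1)p^n$ for large $n$. We show that $\mu(\lambda_n)$ is bounded, using a limit of the trace formula as in \cite[Appendix I]{Co2}. By the Eichler--Selberg formula, the trace of $T(p)$ on $S_{2\lambda_n}(SL_2(\Z))$ tends $p$-adically to
$$-1-\sum_{0<m<2\sqrt p,\ p\nmid m}H(4p-m^2)\frac{\pi_m^{2\lambda-1}}{\pi_m-\bar\pi_m}.$$
Here $H$ is the Hurwitz class number and $\pi_m$ is the unit root of $Y^2-mY+p$. Each summand is irrational, because its conjugate has a different valuation. A field other than $\Q(i)$ and $\Q(\sqrt{-3})$ equals $\Q(\pi_m)$ for at most one $m$. Such a field occurs for $m=1$, unless $4p-1$ is three times a square. In that case $p\equiv1\pmod3$, and one occurs for $m=3$. By the linear independence of square roots, the limit is nonzero. So $\mu(\lambda_n)$ is bounded, by Theorem \ref{niwa}(1).

By i) and ii), $\sigma^\dagger(\lambda_n+\frac12)=\mu(\lambda_n)$ for large $n$. Lemma \ref{cont} completes the proof. \qed

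\subsection{Proof of Theorem \ref{T2}}
Put $\kappa_0=\lambda_0+\frac12$. On $S_{\kappa_0}$ we have $T(p^2)\equiv U^2\pmod p$. Suppose that this operator is not nilpotent modulo $p$. Choose an integral $F\in S_{\kappa_0}$ with $U^bF\not\equiv0\pmod p$ for all $b$. Either $A^{(\kappa-\kappa_0)/(p-1)}F$ or its image under $U$ lies in $\cS_\kappa$. So $\sigma=\sigma^\dagger(\kappa)=0$.

Suppose that it is nilpotent. An integral $f\in\cS_\kappa$ lies in some $L(c)$. By Lemma \ref{key}, $U^bf\in L(c_b)$ with $c_b\to p+1<\kappa_0+p-1$. By Lemma \ref{lift}, some $U^bf$ is congruent modulo $p$ to an element of $S_{\kappa_0}$. Hence a further iterate is divisible by $p$. Repeating this gives $v(U^bf)\to\infty$, so $\sigma>0$.

This proves the criterion in (3) for every odd $p$. For $p=3$ we have $\kappa_0=\frac52$, and $S_{5/2}=0$ for $N_0=1,2,4$ by (\ref{dim}). Any other $N_0$ is divisible by $8$ or by a prime $l\ge5$, so it suffices to exclude $N_0=8$ and $N_0=l$.

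By (\ref{dim}), $S_{5/2}(\Gamma_0(32))\ne0$. The space $S_4(\Gamma_0(16))$ comes from $\eta(2z)^4\eta(4z)^4=q-4q^3-\cdots$ and its twist by $\big(\frac{-4}{\cdot}\big)$. By Theorem \ref{niwa}(2), the eigenvalues of $T(9)$ are among $\pm4$, which excludes $N_0=8$.

The curve $X_0(2l)$ has at least $\frac{l+1}2>1$ supersingular points in characteristic $3$. So $S_2(\Gamma_0(6l))$ contains a $3$-new form, which has slope $0$. The argument of the second paragraph, applied to even weights and $\Gamma_0(2l)$-invariant forms, shows that $T(3)$ cannot be nilpotent modulo $3$ on $S_4(\Gamma_0(2l))$. By Theorem \ref{niwa}(1) this excludes $N_0=l$. \qed

\section{\bf Proof of Theorem \ref{T3}}

\subsection{The Inequality $\sigma\ge1$}
Here $S_{\kappa_0}=0$ by (\ref{dim}). Let $f\in L(p+1)$ be a cusp form of class $\kappa_1:=\kappa_0+\frac{p-1}2$. Then $Uf\in L(p+1)$ has class $\kappa_0$, so $Uf\equiv0\pmod p$ by Lemma \ref{lift}. Lemma \ref{key} gives
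$$p^{-1}Uf\in L(2p+2),\qquad p^{-1}U^2f\in L\big(p+2+\tfrac1p\big).$$
Since $\kappa_1<p+1$ and $\kappa_1+p-1\ge p+\frac52$, the last lattice equals $L(p+1)$ in the class of $\kappa_1$. So $p^{-1}U^2$ preserves the cusp forms in this lattice. As $U$ interchanges the two classes, $\sigma\ge1$.

\subsection{Reduction to Integral Weight}
For $M=2,4$ and even $k$, let $s_M(k)$ be the least slope of $U$ on overconvergent cusp forms of weight $k$ and level $M$. Forms of level $2$ are the invariants of an involution in level $4$, so Section 3 applies to them. Eigenforms of slope $<k-1$ are classical \cite{Co1,Kas}, and $p$-newforms have slope $\frac k2-1$. Apply this in the weights $2\lambda_n$. By Theorem \ref{T1}, Theorem \ref{niwa}(1) and the proof of Lemma \ref{cont},
$$\sigma(1,p,\lambda)=s_2(2\lambda),\qquad\sigma(2,p,\lambda)=s_4(2\lambda).$$
Also $\sigma(4,p,\lambda)\le\sigma(2,p,\lambda)\le\sigma(1,p,\lambda)$. So it suffices to prove the following.

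\begin{prop}\label{int}
Let $k=k_0+n(p-1)$ with $n\in\Z$.
\begin{enumerate}
\item If $k_0=6$ and $p\mid n$, then $s_2(k)=2$.
\item If $k_0=6$ and $p\nmid n$, then $s_2(k)\le1$.
\item If $k_0=4$, $p\ge5$ and $n\not\equiv1\pmod p$, then $s_2(k)\le1$.
\item If $k_0=4$ and $n\equiv1\pmod p$, then $s_M(k)\le1$, where $M=2$ for $p\ge5$ and $M=4$ for $p=3$.
\end{enumerate}
\end{prop}

In the rest of this section $S_k$ means $S_k(\Gamma_0(2))$. It has dimension $[k/4]-1$ for $k\geq4$. The first lemma uses the trace argument of \cite[Section 3]{S}. Put
$$E:=\frac{\eta(z)^{2p}}{\eta(pz)^2}\equiv1\pmod p,\qquad E_*:=\frac{\eta(pz)^{2p}}{\eta(z)^2}.$$

\begin{lem}\label{trace}
Let $k\ge4$ be even and $1\le j\le k-1$, with $j=3$ if $p=3$. Let $F\in S_{k+j(p-1)}$ be integral and put $f:=F/E^j$. Then $f\in L^+(k+j(p-1))$, and
$$\gamma_w(Uf)=\pm p^{k-1-j}\gamma_w(VF/E_*^j)\qquad\text{for } w>k.$$
If $S_k=0$, then $Uf\equiv0\pmod{p^{k-1-j}}$.
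\end{lem}

\begin{proof}
The form $E^j$ has level $p$, so $A^j/E^j$ is a unit on $X(r)$ for $r<\frac p{p+1}$. As in Lemma \ref{key} it has absolute value $1$, so it lies in $L^+(0)$. This gives the first claim.

The form $Uf+p^{k/2-1}f|W_p$ is a multiple of the trace of $f|W_p$ to level $2$. So it is weakly holomorphic of level $2$, and its $\gamma_w$ vanish for $w>k$. The transformation law of $\eta$ gives $p^{k/2-1}f|W_p=\pm p^{k-1-j}VF/E_*^j$. The last claim follows from Lemma \ref{lift}.
\end{proof}

The second lemma agrees with what is known about reductions of crystalline representations of slope one \cite{BGR}. We prove it directly.

\begin{lem}\label{one}
On $S_{p+5}$, and on $S_{p+3}$ if $p\ge5$, the operator $T(p)/p$ preserves integrality and is not nilpotent modulo $p$.
\end{lem}

\begin{proof}
We have $T(p)\equiv U\pmod{p^2}$. Since $S_4=S_6=0$, Lemmas \ref{key} and \ref{lift} give $U\equiv0\pmod p$. For $p=3$, the space $S_8$ is spanned by $q-8q^2+12q^3+\cdots$.

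Let $p\ge5$ and $D=q\frac d{dq}$. Let $g$ be $2E_2(2z)-E_2(z)$ or $(E_4(z)-E_4(2z))/240$, of weight $l=2$ or $4$. Consider the Rankin--Cohen bracket
$$F:=(p-1)A\,Dg-l\,g\,DA\in S_{l+p+1}.$$
All congruences below are modulo $p$. We have $F\equiv-Dg\not\equiv0$, $Ug\equiv g$ and $UD=pDU$. Write $A=1+pB$. Then $U(B\,Dg)\equiv-U(g\,DB)$, so
$$p^{-1}UF\equiv-Dg+(1-l)\,U(g\,DB).$$
By the von Staudt--Clausen theorem, $DB\equiv(E_2-VE_2)/12$. The form $g':=Dg-\frac l{12}E_2g$ has weight $l+2$ and level $2$. It is therefore an Eisenstein series, and $Ug'\equiv g'$. Hence
$$l\,U(g\,DB)\equiv U(Dg-g')-\tfrac l{12}E_2g\equiv-Dg.$$
It follows that $p^{-1}UF\equiv F/l$.
\end{proof}

\subsection{Proof of Proposition \ref{int}}
Multiplication by $A^n$ identifies the weights $k_0$ and $k$ and does not change the $\gamma_w$. It turns $U$ in weight $k$ into $\Psi_nf:=U(\e^nf)$. Since $\e\equiv1\pmod p$, on integral forms we have
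\begin{equation}\label{lin}
\Psi_n\equiv\Psi_0\pmod p,\qquad\Psi_n\equiv(1-n)\Psi_0+n\Psi_1\pmod{p^2}.
\end{equation}
By the binomial theorem, for $i\in\Z$,
\begin{equation}\label{pth}
\e^{pi}-1=\xi+p\xi',\qquad\xi,\xi'\in L(0),\qquad \xi=(\e^i-1)^p\equiv0\pmod{p^3}.
\end{equation}
Let $\Lambda(c)$ and $\Lambda^+(c)$ denote the cusp forms in $L(c)$ and $L^+(c)$ of weight $k_0$ and of the level under consideration.

If $k_0=4$, then $\Psi_n\Lambda(2p+2)\subset\Lambda(p+2+\frac1p)$. This vanishes modulo $p$, because $S_4(\Gamma_0(4))=0$. By Lemma \ref{key},
\begin{equation}\label{four}
\Psi_n\Lambda(2p+2)\subset p\Lambda^+(2p+2)\qquad(k_0=4).
\end{equation}

If $k_0=6$ and $f\in\Lambda^+(3p+3)$, write $f=F/E^3+pf_1$ with $F\in S_{3p+3}$ and $f_1$ both integral. Since $pf_1\in\Lambda^+(3p+3)$, the form $f_1$ is congruent modulo $p$ to an element of $S_{4p+2}$. So $Uf_1$ is congruent to an element of $\Lambda(p+4+\frac1p)$, and hence to an element of $S_6=0$. With Lemma \ref{trace} this gives $\Psi_0f\equiv0\pmod{p^2}$. By (\ref{lin}) and Lemma \ref{key},
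\begin{equation}\label{six}
\Psi_n\Lambda^+(3p+3)\subset p^2\Lambda^+(3p+3)\qquad(k_0=6,\ p\mid n).
\end{equation}
As $U\cS_k\subset\Q_p\Lambda^+(3p+3)$, this shows that $s_2(k)\ge2$ in case (1).

{\bf Cases (1) and (3).} Put $j=k_0/2$ and $c=j(p+1)$. Let $Q$ be the quotient of $\Lambda^+(c)$ by the forms with $\gamma_c\equiv0\pmod p$. Its elements are represented by the forms $F/E^j$ with $F\in S_c$, and $Q\ne0$ because $\dim S_c>\dim S_{c-p+1}$. A form in $\Lambda^+(c)$ with $\gamma_c\equiv0$ lies in $L(c-1)$. So, by Lemma \ref{key}, $p^{1-j}\Psi_n$ induces an endomorphism $\psi_n$ of $Q$. It suffices to show that $\psi_n$ is injective, for then some $f$ has $v(\Psi_n^bf)=(j-1)b$ for all $b$.

Modulo $p$ we have $VF/E_*^j\equiv F^p\Delta^{-j(p^2-1)/12}$. The right side has weight $c$, and it vanishes at the same supersingular points as $F$. So $\psi_0$ is injective by Lemma \ref{trace}.

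In case (1), Lemma \ref{key} and (\ref{pth}) give $\gamma_c(\Psi_nf-\Psi_0f)\equiv0\pmod{p^3}$, so $\psi_n=\psi_0$. In case (3), apply Lemma \ref{trace} to $F/E$, which has weight $p+3$. It gives $\psi_1=0$, so $\psi_n=(1-n)\psi_0$ by (\ref{lin}).

{\bf Case (2).} By (\ref{lin}), (\ref{six}) and Lemma \ref{key}, the operator $p^{-1}\Psi_n$ preserves $\Lambda^+(2p+2)$, and $\Psi_n\equiv n\Psi_1\pmod{p^2}$ there. If $f$ lies in this lattice and $f\equiv0\pmod p$, then $f/p\in\Lambda^+(3p+3)$, so $\Psi_nf\equiv0\pmod{p^2}$. Hence $p^{-1}\Psi_n$ acts on the reductions modulo $p$ of the $q$-expansions in $\Lambda^+(2p+2)$. These form the reduction of $S_{p+5}$, and the action is that of $nT(p)/p$. It is not nilpotent by Lemma \ref{one}, so $s_2(k)\le1$.

{\bf Case (4).} Put $\Lambda=\Lambda(2p+2)$ and let $f\in\Lambda$. By (\ref{pth}), $\Psi_nf-\Psi_1f=\Psi_1(\xi f)+p\Psi_1(\xi'f)$. With $\delta=\frac{w-2p-2}{p^2-1}$, (\ref{four}) gives
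$$v\big(\gamma_w(\Psi_1(\xi f))\big)\ge\max\{3,1+p\delta\}\ge2+\delta.$$
So $p^{-1}\Psi_n$ and $p^{-1}\Psi_1$ agree on $\Lambda/p\Lambda$.

The slope $1$ occurs for $\Psi_1$. This follows from Lemma \ref{one} if $p\ge5$, and from $\eta(2z)^{12}=q-12q^3+\cdots$ if $p=3$. The operator $p^{-1}\Psi_1$ is an automorphism of the intersection of $\Lambda$ with the part of slope $1$. So some $f$ has $(p^{-1}\Psi_1)^bf\notin p\Lambda$ for all $b$. The same then holds for $\Psi_n$, and Lemma \ref{riesz} gives $s_M(k)\le1$. \qed

\section{\bf Proofs of Theorems \ref{T1} and \ref{T2} for $p=2$}

Theorem \ref{T2} follows from Theorem \ref{T1} in this case. Put
$$x:=\frac{\eta(z)^8\eta(4z)^{16}}{\eta(2z)^{24}},\qquad y:=x(2z)^{1/2},\qquad 1+2u:=\frac{\theta(z)}{\theta(4z)}.$$
Then $x,y,u$ are Hauptmoduln for $\Gamma_0(4)$, $\Gamma_0(8)$, $\Gamma_0(16)$. Jacobi's identities give $x(4z)=u^4$ and
\begin{equation}\label{jac}
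x=\frac y{(1+4y)^2}=\frac{u(1+4u^2)}{(1+2u)^4},\qquad\frac1j=\frac{x(1-16x)^4}{(1+224x+256x^2)^3}.
\end{equation}
For $0\le r<4$, let $X(r)$ be the region $v(x)\ge-r$ of $X_0(4N_0)$. By (\ref{jac}) it maps isomorphically onto the region $v(j)\le r$ of $X_0(N_0)$. For $r<1$, the maps $z\mapsto2z$ and $z\mapsto4z$ induce finite maps $\varphi:X(r)\to X(2r)$ and $\Phi=\varphi^2:X(r)\to X(4r)$, and $|2u|<1$ on $X(r)$.

The map $f\mapsto f\theta^{3-2\lambda}dq/q$ identifies cusp forms of weight $\lambda+\frac12$ on $X(r)$ with holomorphic differentials. It turns $U^2$ into
$$\Psi(\omega):=\Phi_*\big((1+2u)^{2\lambda-3}\omega\big),$$
which is compact on $X(\frac12)$. Modulo $2$, $\Psi$ is the square of the Cartier operator. Write $\det(1-Y\Psi)=\sum\beta_nY^n$, so that the least slope is $\sigma^\dagger=\min_{n\geq1} v(\beta_n)/n$.

The statement (\ref{lands}) holds as before. Moreover, the differentials on $X_0(4N_0)$ with poles only above $x=\infty$ are dense among those on $X(\frac12)$. The points above $x=\infty$ are the cusps above $\frac12$, where the exponents of our forms are odd multiples of $\frac14$. So these differentials come from $\M^0_{\lambda+\frac12}(\Gamma_0(4N_0))$. By Lemma \ref{riesz}, it remains to show that $\sigma^\dagger$ has the value stated in Theorem \ref{T1}(2).

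\subsection{The Case $N_0=1$}
Put $m=2\lambda+1$. We have $U^2u^{4i}=x^i$, and $U^2u^n=0$ if $4\nmid n$. So (\ref{jac}) gives, for $l\geq1$,
$$U^2(\theta^mx^l)=\sum_{i\ge1}2^{4i-l}d_{il}\,\theta^mx^i,$$
where $d_{il}$ is the coefficient of $Y^{4i-l}$ in $(1+Y^2)^l(1+Y)^{m-4l}$. Thus $d_{il}\equiv\binom{m-2l}{4i-l}\pmod2$. We obtain $v(\beta_n)\ge\frac32n(n+1)$, which is at least $6n$ for $n\ge3$. Also
\begin{align*}
\beta_1&\equiv-8d_{11}\pmod{2^6},\\
\beta_2&\equiv2^9(d_{11}d_{22}-d_{12}d_{21})+2^{12}(d_{11}d_{33}-d_{13}d_{31})\pmod{2^{15}}.
\end{align*}
With $a=m-4$, direct calculation gives
$$d_{11}=\frac a3\big((\lambda-7)(2\lambda+5)+48\big),\qquad d_{21}=\binom a5\frac{a(a-11)+72}{42}.$$
Let $\nu=v(\lambda-7)$. If $\nu\le2$, then $v(\beta_1)=3+\nu$. Also $v(\beta_2)\ge2(3+\nu)$, since $d_{11}$ and $d_{21}$ are even when $\nu=2$. So $\sigma^\dagger=3+\nu$.

If $\nu\ge3$, then $a\equiv11\pmod{16}$. Hence $8\mid d_{11}$ and $v(d_{21})=3$, while $d_{12}$ is odd and $d_{22},d_{31}$ are even. So $v(\beta_1)\ge6$ and $v(\beta_2)=12$, and $\sigma^\dagger=6$.

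\subsection{The Case $N_0>1$}
Suppose that $X_0(N_0)$ has at least two supersingular points in characteristic $2$. Then its reduction carries a differential with at most simple poles at these points, no other poles, and a nonzero residue. This differential has an overconvergent lift, and no power of the Cartier operator kills it. So $\sigma^\dagger=0$.

Let $e$ be the index of $\Gamma_0(N_0)$. The supersingular points are the orbits of a group of order $12$ on a set of $e$ elements. If there is only one, then $e\mid12$, so $N_0\in\{3,5,9,11\}$ and $4\le e\le12$. Conversely, these four levels have only one supersingular point, because the genus of $X_0(2N_0)$ is twice that of $X_0(N_0)$. Assume from now on that $N_0$ is one of them.

Let $t$ be a parameter over $\Z_2$ on the supersingular disc. There is an elliptic curve over $\Q_2$ with $j=0$ and good reduction, so the zeros of $j$ are defined over an unramified extension. They therefore satisfy $v(t)\ge1$, and $v(j)=e\,v(t)$ for $v(t)<1$. Hence $v(t\circ\Phi)=4v(t)$ for $0<v(t)<\frac1{12}$.

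For $l\ge1$, choose an integral differential $\omega_l$ on $X_0(N_0)$ whose only polar term is $t^{-l}dt/t$. If $N_0=11$, add a generator $\omega_0$ of the integral holomorphic differentials. After scaling, these form a Banach basis. Write $\Psi\omega_l=\sum c_{il}\omega_i$ with $c_{il}\in\Z_2$. For $i\ge1$,
$$c_{il}=\Res(t^i\Psi\omega_l)=\Res\big((t\circ\Phi)^i(1+2u)^{2\lambda-3}\omega_l\big),$$
so $v(c_{il})\ge(4i-l)/12$. Now multiply each $\omega_l$ by $2^{\lceil(l-3)/12\rceil}$. The matrix stays integral. Every row with $i\ge1$ becomes even, because $\lceil\frac{4i-3}{12}\rceil\ge1+\lceil\frac{i-3}{12}\rceil$. Therefore $v(\beta_n)\ge n$ for $N_0=3,5,9$, and $v(\beta_n)\ge n-1$ for $N_0=11$. Note also that, in the basis $\omega_l$,
\begin{equation}\label{mod4}
\Psi\equiv\Phi_*+2\,\Phi_*\circ u\pmod4\qquad\text{for every }\lambda.
\end{equation}

{\bf i)} Let $N_0=3$ or $5$. For a suitable Hauptmodul $h$, we have $j=(h+27)(h+3)^3/h$ or $j=(h^2+10h+5)^3/h$ respectively. Take $t=h+1$. Then $\omega_l=t^{-l}dt/t$ and
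$$u\equiv1/j\equiv t^{1-e}+t^{-e}\pmod2.$$
So $\tr(\Phi_*\circ u)$ is congruent modulo $2$ to the number of $i$ with $3i\in\{e-1,e\}$, which is $1$. The Cartier operator is locally nilpotent here, so $\det(1-Y\varphi_*)\equiv1\pmod2$. By Newton's identity, $\tr\Phi_*=\tr\varphi_*^2\equiv0\pmod4$. Thus $v(\beta_1)=1$ and $\sigma^\dagger=1$. The slope $1$ at level $3$ also occurs at level $9$, so $\sigma^\dagger=1$ there as well.

{\bf ii)} Let $N_0=11$. The newform of weight $2$ and level $11$ has $a(2)=-2$. So the Cartier operator kills $\omega_0$, and $\beta_1$ is even. Hence $\sigma^\dagger\ge\frac12$, with equality if and only if $\beta_2\equiv2\pmod4$. By (\ref{mod4}) this condition does not depend on $\lambda$, so we may take $\lambda=1$. The space $S_{3/2}(\Gamma_0(44))$ contains $\theta(11z)\eta(2z)\eta(22z)\neq0$. On $S_2(\Gamma_0(22))$ we have $U^2+2U+2=0$. By Theorem \ref{niwa}(2), the slope $\frac12$ occurs. \qed

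\section{\bf Proofs of Theorems \ref{T4} and \ref{T5}}

\begin{proof}[Proof of Theorem \ref{T4}]
By \cite[Theorem 14.1]{Bo}, there is $f$ in the plus space of $\M_{\frac12}(\Gamma_0(4))$ with $a_f(0)=k$ and $a_f(n^2)=c(n)$. In the plus space, the constant term at $0$ is a fixed multiple of the one at $\infty$. There is no constant term at $\frac12$. So $f-k\theta\in\M^0_{\frac12}(\Gamma_0(4))$, and its coefficient of index $(p^bm)^2$ is $c(p^bm)-2k$. By Theorems \ref{T1} and \ref{T3}, $\sigma(1,p,0)=s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
By (\ref{lands}) and Lemma \ref{riesz}, it suffices to show that $U^2f-f$ has no constant terms at the cusps of $X(r)$. This is clear at $\infty$, which is the only such cusp if $p=2$. For odd $p$ it remains to consider the cusp $0$. There $U^2$ multiplies the constant term by $\zeta^{2\lambda+1}$, where $\zeta$ is the value of $\theta/V^2\theta$. Since $U^2\theta=\theta$, we have $\zeta=1$.
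\end{proof}

\end{document}
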